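\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\newcommand\N{\mathbb{N}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\RR{\mathscr{R}}
\newcommand\R[1]{\mathscr{R}^{\Lambda}_{#1}}
\newcommand\HH{\mathscr{H}}
\newcommand\AAA{\mathscr{A}}
\newcommand\KK{\mathscr{K}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\sP{\mathsf{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\lt{lt}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Pol{Pol}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
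\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Ariki--Koike bases]{Ariki--Koike bases for cyclotomic quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Ariki--Koike basis theorem to the cyclotomic quiver Hecke algebras $\R{n}$ of all regular quivers of valency $d\geq2$, and more generally of all symmetrizable Cartan matrices whose columns have a common sum $2-d\leq 0$. We prove that $\R{n}$ is free over $\R{n-1}$ and give an explicit basis of monomials in analogues of the Hecke generators. Over a large enough field, every cyclotomic quiver Hecke algebra is a direct factor of one of these algebras. For Cayley quivers we identify $\R{n}$ with a multi-parameter version of the degenerate Ariki--Koike algebra, which has a basis $\{x^a\tau_w\}$ and a symmetrizing form that extracts a single coefficient. We also evaluate the Shan--Varagnolo--Vasserot form on all monomials, in every symmetrizable type.
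\end{abstract}

\maketitle

\section{Introduction}

Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{Ro} attached to each symmetrizable Cartan matrix a family of cyclotomic quiver Hecke algebras $\R{\beta}$, and Kang and Kashiwara \cite{KK} proved that they categorify the integrable highest weight modules. In type $A$, Brundan and Kleshchev \cite{BK2} identified $\R{n}=\bigoplus_{|\beta|=n}\R{\beta}$ with a cyclotomic Hecke algebra. In that type, therefore, $\R{n}$ has the Ariki--Koike basis \cite{AK}, it is free over $\R{n-1}$, and one coordinate in this basis is a symmetrizing form \cite{MM,BK1}. Much less is known in other types. The closest results are the following.
\begin{enumerate}
\item Homogeneous bases have been constructed in type $A$ \cite{HM}, for several other finite and affine types \cite{EM,MT1,MT2}, and for minuscule weights \cite{Pa}. Hu and Liang \cite{HL} found a monomial basis of the cyclotomic nilHecke algebra.
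\item In arbitrary type, Hu and Shi \cite{HS} expressed the dimension of $e(\nu)\R{\beta}e(\nu')$ as a sum of terms of both signs. They obtained monomial bases when equal letters of $\nu$ are consecutive (see also \cite{HLin}) and when $n=3$. They also showed that $\R{n}$ need not be graded free over $\R{m}$ for $m<n$.
\item Shan, Varagnolo and Vasserot \cite{SVV} defined a symmetrizing form $\Tr^{\rm SVV}$ on every $\R{\beta}$, by a recursion that involves inverting the isomorphisms of \cite{KK}. Its values for the nilHecke algebra were computed in \cite{HL}.
\end{enumerate}
To our knowledge there was no Cartan matrix of indefinite type for which a basis of $\R{n}$ was known for all $n$. This paper concerns two questions raised in \cite{HL}.

\begin{ques}\label{QA}
Does the Ariki--Koike basis have an explicit analogue for arbitrary cyclotomic quiver Hecke algebras?
\end{ques}

\begin{ques}\label{QB}
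What are the values of $\Tr^{\rm SVV}$ on a spanning set of monomials?
\end{ques}

Throughout, $K$ is a field and $A=(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix with $c_ia_{ij}=c_ja_{ji}$ for some positive integers $c_i$. The set $I$ may be infinite, provided each column of $A$ has finitely many nonzero entries. We fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\neq j$ we require that $Q_{ij}$ is homogeneous of degree $-2c_ia_{ij}$ when $\deg u=2c_i$ and $\deg v=2c_j$, and that the coefficient $t_{ij}$ of $u^{-a_{ij}}$ is nonzero. Let $Q_n^+$ be the set of $\beta=\sum_i\beta_i\alpha_i$ with $\beta_i\in\N$ and $\sum_i\beta_i=n$. Let $I^\beta$ be the set of $\nu\in I^n$ in which each $i$ occurs $\beta_i$ times. A dominant weight $\Lambda$ is given by integers $\Lambda_i\geq0$, almost all zero. We assume that its level $\ell:=\sum_i\Lambda_i$ is positive.

\begin{dfn}
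Let $\beta\in Q_n^+$. The algebra $\RR_\beta$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, elements $y_1,\dots,y_n$ which commute with each other and with the $e(\nu)$, and elements $\psi_1,\dots,\psi_{n-1}$, subject to
\begin{align*}
&\psi_ke(\nu)=e(s_k\nu)\psi_k,\qquad \psi_k\psi_l=\psi_l\psi_k\quad(|k-l|>1),\\
&(\psi_ky_l-y_{s_k(l)}\psi_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
&\psi_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(y_k,y_{k+1})e(\nu),\\
&(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\nu)
=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k\nu_{k+1}}(y_k,y_{k+1})-Q_{\nu_k\nu_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}e(\nu).
\end{align*}
It is graded by $\deg y_ke(\nu)=2c_{\nu_k}$ and $\deg\psi_ke(\nu)=-c_{\nu_k}a_{\nu_k\nu_{k+1}}$. Its quotient by the relations $y_1^{\Lambda_{\nu_1}}e(\nu)=0$ is $\R{\beta}$, and $\R{n}:=\bigoplus_{\beta\in Q_n^+}\R{\beta}$.
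\end{dfn}

\begin{dfn}
The \emph{valency} of $j\in I$ is $d_j:=-\sum_{i\neq j}a_{ij}$. We call $A$ \emph{$d$-regular} if $d_j=d$ for all $j$.
\end{dfn}

For a quiver this says that the underlying graph is $d$-regular. The types $A_\infty$, $A^{(1)}_e$ and $C^{(1)}_e$ are $2$-regular. The examples with $d\geq3$ are of indefinite type. They include all symmetric hyperbolic matrices of rank two and all complete graphs with at least four vertices.

Our main result is Theorem \ref{main1}. We define explicit elements $X_k,T_k\in\R{n}$ and prove that, if $A$ is $d$-regular with $d\geq2$, then the monomials
\[
X_k^aT_kT_{k+1}\cdots T_{n-1},\qquad 1\leq k\leq n,\quad 0\leq a<\ell+(k-1)(d-2),
\]
form a basis of $\R{n}$ as a right $\R{n-1}$-module. Their products form a $K$-basis of $\R{n}$. This holds for all $\Lambda$ and all $Q_{ij}$, over any field with at least $|I|$ elements. Every finite symmetrizable Cartan matrix is a principal submatrix of a regular one, so every $\R{\beta}$ is a direct factor of an algebra with such a basis (Corollary \ref{alltypes}).

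The difficulty outside type $A$ is that the relation $[E_i,F_i]=h_i$ removes basis elements whenever $h_i$ is negative, and it is not clear which ones it removes. We avoid this choice by treating all $i$ together. For a regular matrix, $\sum_ih_i$ takes one positive value on all the weights that occur in $\R{n}$. A confluent Cauchy matrix then cancels the negative contributions of some vertices against the positive contributions of the others.

For Cayley quivers the analogy with type $A$ goes further. We introduce an algebra $\HH_n^f$ by a short presentation without idempotents, depending on parameters $h_1,\dots,h_r$. It has a basis $\{x^a\tau_w\}$, and the coefficient of the top monomial is a symmetrizing form (Theorem \ref{main2}). It is isomorphic to a cyclotomic quiver Hecke algebra (Theorem \ref{main3}). Over an infinite field of characteristic different from $2$, the algebras $\R{\beta}$ of all quivers occur among its direct factors (Corollary \ref{allquivers}). The residue calculus used for this also answers Question \ref{QB} in every symmetrizable type (Theorem \ref{main4}).

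Our answer to Question \ref{QA} has the same limitations as the Ariki--Koike basis itself. The bases are not homogeneous, and they are not compatible with the decomposition of $\R{n}$ into the $\R{\beta}$. Thus for a matrix that is not regular we obtain a basis only after adjoining further blocks, just as the Ariki--Koike basis treats finite type $A$ only after passing to $A_\infty$ or $A^{(1)}_e$. We do not construct a homogeneous basis of each $\R{\beta}$. Nor do we treat the third question of \cite{HL}, on the center, for which see \cite{HMSW}.

Section 2 contains the proof of the basis theorem. In Section 3 we construct trace forms by iterated residues. They are applied to $\HH_n^f$ in Section 4 and compared with $\Tr^{\rm SVV}$ in Section 5.

\section{A monomial basis of $\R{n}$}

Each $\R{\beta}$ is finite dimensional by \cite{KK}. The same is true of $\R{n}$, even if $I$ is infinite. Indeed, suppose that $\nu_k=i$, that $\Lambda_i=0$, and that $a_{i\nu_l}=0$ for all $l<k$. Then $e(\nu)$ is a scalar multiple of $\psi_{k-1}\cdots\psi_1e(\nu')\psi_1\cdots\psi_{k-1}$ with $\nu'_1=i$, so it vanishes in $\R{n}$. Only finitely many $\nu\in I^n$ admit no such $k$.

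We regard elements of $\R{n}$ as elements of $\R{n+1}$ through the unital homomorphism which fixes $y_k,\psi_k$ and sends $e(\nu)$ to $\sum_ie(\nu,i)$. In $\R{n+1}$ we put $e(n,i):=\sum_{\nu\in I^n}e(\nu,i)$ and $e(\beta,i):=\sum_{\nu\in I^\beta}e(\nu,i)$. We write $e(\beta)$ for the identity of $\R{\beta}$.

Fix $\beta\in Q_n^+$ and set
\[
\lambda_i:=\Lambda_i-\sum_ja_{ij}\beta_j,\qquad \lambda:=\sum_i\lambda_i=\ell+\sum_j(d_j-2)\beta_j .
\]
We have decompositions $\R{n}\otimes_{\R{n-1}}\R{\beta}=\bigoplus_{i,j}M_{ji}$ and $\R{n+1}e(\beta)=\bigoplus_{i,j}N_{ij}$, where
\[
M_{ji}:=\R{n}e(n-1,j)\otimes_{\R{n-1}}e(n-1,i)\R{\beta},\qquad N_{ij}:=e(n,i)\R{n+1}e(\beta,j).
\]
For $n=0$ the tensor products are understood to be zero. Consider the homogeneous maps
\begin{alignat*}{2}
\sigma&:M_{ji}\to N_{ij},&\qquad b\otimes b'&\mapsto b\psi_nb',\\
\eps_{i,k}&:M_{ii}\to\R{\beta},& b\otimes b'&\mapsto by_n^kb',\\
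\eta_{i,a}&:\R{\beta}\to N_{ii},& z&\mapsto zy_{n+1}^ae(\beta,i).
\end{alignat*}
On $M_{ii}$ the degree of $\sigma$ is $-2c_i$. The degrees of $\eps_{i,k}$ and $\eta_{i,a}$ are $2c_ik$ and $2c_ia$. We use the following theorem of Kang and Kashiwara. Each of its assertions involves only finitely many vertices, so it applies to infinite $I$ as well.

\begin{thm}[{\cite[Theorems 5.1, 5.2]{KK}; see also \cite{Ka}, \cite[Theorem 3.6]{SVV}}]\label{KKthm}
The following maps are bijective.
\begin{enumerate}
\item The map $\sigma:M_{ji}\to N_{ij}$, if $i\neq j$.
\item The map $(\sigma,\eta_{i,0},\dots,\eta_{i,\lambda_i-1}):M_{ii}\oplus(\R{\beta})^{\oplus\lambda_i}\to N_{ii}$, if $\lambda_i\geq0$.
\item The map $(\sigma,\eps_{i,0},\dots,\eps_{i,-\lambda_i-1}):M_{ii}\to N_{ii}\oplus(\R{\beta})^{\oplus(-\lambda_i)}$, if $\lambda_i\leq0$.
\end{enumerate}
\end{thm}

Let $M_i^0\subseteq M_{ii}$ be the common kernel of the $\eps_{i,k}$ with $0\leq k<-\lambda_i$. For such $k$ and $z\in\R{\beta}$, let $\kappa_{i,k}(z)$ be the unique element of $M_{ii}$ which is killed by $\sigma$ and satisfies $\eps_{i,k'}(\kappa_{i,k}(z))=\delta_{kk'}z$ for $0\leq k'<-\lambda_i$. Whatever the sign of $\lambda_i$, Theorem \ref{KKthm} shows that $\sigma$ is injective on $M_i^0$ and gives graded decompositions
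\begin{equation}\label{split}
M_{ii}=M_i^0\oplus\bigoplus_{0\leq k<-\lambda_i}\kappa_{i,k}(\R{\beta}),\qquad
N_{ii}=\sigma(M_i^0)\oplus\bigoplus_{0\leq a<\lambda_i}\eta_{i,a}(\R{\beta}).
\end{equation}

We now shift the gradings of these summands, and call the new degree the \emph{height}. For homogeneous $z\in\R{\beta}$, the elements $z$, $\kappa_{i,k}(z)$ and $\eta_{i,a}(z)$, with $k,a$ as in \eqref{split}, have height $\deg z$. For homogeneous $m\in M_i^0$, both $m$ and $\sigma(m)$ have height $\deg m-c_i(\lambda_i+1)$. A linear map \emph{raises height} if it sends each element of height $s$ to a sum of elements of heights greater than $s$.

\begin{lem}\label{height}
Let $k,a\geq0$. The map $\eps_{i,k}$ preserves height if $k<-\lambda_i$, and raises height otherwise. The map $\eta_{i,a}$ preserves height if $a<\lambda_i$, and raises height otherwise.
\end{lem}

\begin{proof}
For $k<-\lambda_i$ and $a<\lambda_i$ these maps are the projections and inclusions of summands in \eqref{split}.

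Let $k\geq\max(0,-\lambda_i)$. On $M_i^0$ the map $\eps_{i,k}$ changes height by $c_i(2k+\lambda_i+1)>0$. On $\kappa_{i,k'}(\R{\beta})$ it changes height by $2c_i(k-k')>0$.

Let $a\geq\max(0,\lambda_i)$ and let $z$ be homogeneous. Write $\eta_{i,a}(z)=\sigma(m)+\sum_{a'<\lambda_i}\eta_{i,a'}(z_{a'})$ with $m\in M_i^0$. Then $z_{a'}$ has degree $\deg z+2c_i(a-a')>\deg z$. The element $m$ has degree $\deg z+2c_i(a+1)$, so its height is $\deg z+c_i(2a+1-\lambda_i)>\deg z$.
\end{proof}

For the rest of this section we fix pairwise distinct scalars $p_i\in K$, $i\in I$.

\begin{lem}\label{Cauchy}
Suppose that $\lambda\geq0$. Let $V\subseteq K(u)$ be the space with basis
\[
\{(u-p_i)^{-k-1}\mid i\in I,\ 0\leq k<-\lambda_i\}\cup\{u^a\mid0\leq a<\lambda\}.
\]
Then Taylor expansion gives a bijection $J:V\to\bigoplus_{j:\lambda_j>0}K[u]/(u-p_j)^{\lambda_j}$.
\end{lem}

\begin{proof}
The two spaces have the same dimension, because $\lambda=\sum_i\lambda_i$. If $g\in\ker J$, then $g\prod_i(u-p_i)^{-\lambda_i}$ is a polynomial. Since $\deg g\leq\lambda-1$, this polynomial has negative degree. Hence $g=0$.
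\end{proof}

\begin{dfn}\label{XT}
In $\R{n}$ we define
\[
X_k:=\sum_\nu(p_{\nu_k}+y_k)e(\nu),\qquad
T_k:=\psi_k+\sum_{\nu:\,\nu_k\neq\nu_{k+1}}(X_{k+1}-X_k)^{-1}e(\nu).
\]
\end{dfn}

The inverses are taken in $e(\nu)\R{n}e(\nu)$, and exist because the $y_k$ are nilpotent. These elements are compatible with the maps $\R{n}\to\R{n+1}$, and they satisfy $T_kX_{k+1}=X_kT_k+1$. The correction term in $T_k$ is modelled on the one in the type $A$ isomorphisms of \cite{BK2,Ro}. For type $A$, the next proposition is a form of the Mackey decomposition that underlies Heisenberg categorification, cf.\ \cite{BSW}. It does not require $A$ to be regular.

\begin{prop}\label{key}
Let $\beta\in Q_n^+$ and suppose that $\lambda\geq0$. Then the map
\[
\Theta:\bigl(\R{n}\otimes_{\R{n-1}}\R{\beta}\bigr)\oplus(\R{\beta})^{\oplus\lambda}\longrightarrow\R{n+1}e(\beta),\qquad
\bigl(b\otimes b',(z_a)\bigr)\mapsto bT_nb'+\sum_{a=0}^{\lambda-1}X_{n+1}^az_a,
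\]
is an isomorphism of $(\R{n},\R{\beta})$-bimodules.
\end{prop}

\begin{proof}
The map is a well-defined bimodule homomorphism, since $T_n$ commutes with $\R{n-1}$ and $X_{n+1}$ commutes with $\R{n}$. Expanding a geometric series gives
\[
T_n=\psi_n+\sum_{i\neq j}\sum_{k\geq0}y_n^ke(n-1,i)\cdot(X_{n+1}-p_i)^{-k-1}e(n,j).
\]
In each term of the sum, the factor after the dot commutes with $\R{n}$.

Let $b\in\R{n}e(n-1,j)$ and $b'\in e(n-1,i)\R{\beta}$ with $i\neq j$. Then $by_n^ke(n-1,i')b'=0$ for all $i'$ and $k$. So $\Theta$ agrees with $\sigma$ on $M_{ji}$, and maps it bijectively onto $N_{ij}$.

For $m\in M_{ii}$ the same expansion gives
\begin{equation}\label{theta}
\Theta(m)=\sigma(m)+\sum_{j\neq i}\sum_{k\geq0}\eps_{i,k}(m)(X_{n+1}-p_i)^{-k-1}e(\beta,j).
\end{equation}
Hence $\Theta$ restricts to a map
\[
\Theta':\bigoplus_iM_{ii}\oplus(\R{\beta})^{\oplus\lambda}\longrightarrow\bigoplus_jN_{jj},
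\]
and it remains to show that $\Theta'$ is bijective. On the last $\lambda$ summands of the source we take height to be degree.

Let $g\in K(u)$ be regular at $p_j$, with Taylor expansion $\sum_ag_a(u-p_j)^a$. Then
\begin{equation}\label{taylor}
z\,g(X_{n+1})e(\beta,j)=\sum_{a\geq0}g_a\,\eta_{j,a}(z)\qquad(z\in\R{\beta}).
\end{equation}
Apply this with $g=(u-p_i)^{-k-1}$ in \eqref{theta}, and with $g$ a power of $u$ on the last $\lambda$ summands. Let $\Theta_0$ be obtained from the resulting expression for $\Theta'$ by discarding every term that contains some $\eps_{i,k}$ with $k\geq-\lambda_i$ or some $\eta_{j,a}$ with $a\geq\lambda_j$. By Lemma \ref{height}, $\Theta_0$ preserves height and $\Theta'-\Theta_0$ raises height.

We compute $\Theta_0$ on the summands of \eqref{split}. On $M_i^0$ it equals $\sigma$, so it maps $M_i^0$ bijectively onto $\sigma(M_i^0)$. Identify the sum of the other summands of the source with $\R{\beta}\otimes V$, by letting $\kappa_{i,k}(z)$ correspond to $z\otimes(u-p_i)^{-k-1}$ and $(z_a)$ to $\sum_az_a\otimes u^a$. Identify the sum of the other summands of the target with $\R{\beta}\otimes\bigoplus_{\lambda_j>0}K[u]/(u-p_j)^{\lambda_j}$, by letting $\eta_{j,a}(z)$ correspond to $z\otimes(u-p_j)^a$. The restriction $j\neq i$ in \eqref{theta} is automatic when $\lambda_i<0<\lambda_j$. So \eqref{theta} and \eqref{taylor} show that on these summands $\Theta_0=\mathrm{id}\otimes J$.

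By Lemma \ref{Cauchy}, $\Theta_0$ is bijective. The endomorphism $\Theta_0^{-1}(\Theta'-\Theta_0)$ of a finite dimensional space raises height, and so it is nilpotent. Therefore $\Theta'$ is bijective.
\end{proof}

\begin{thm}\label{main1}
Suppose that $A$ is $d$-regular with $d\geq2$. For $n\geq1$ put
\[
B_n:=\bigl\{X_k^aT_kT_{k+1}\cdots T_{n-1}\bigm|1\leq k\leq n,\ 0\leq a<\ell+(k-1)(d-2)\bigr\}.
\]
Then $\R{n}$ is a free right $\R{n-1}$-module with basis $B_n$. The products $b_nb_{n-1}\cdots b_1$ with $b_m\in B_m$ form a $K$-basis of $\R{n}$. In particular,
\begin{equation}\label{dim}
\dim_K\R{n}=n!\prod_{k=0}^{n-1}\Bigl(\ell+\frac{k(d-2)}{2}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
For every $\beta\in Q_n^+$ we have $\lambda=\ell+n(d-2)>0$. Summing Proposition \ref{key} over $\beta$ gives an isomorphism of right $\R{n}$-modules
\[
\bigl(\R{n}\otimes_{\R{n-1}}\R{n}\bigr)\oplus(\R{n})^{\oplus(\ell+n(d-2))}\cong\R{n+1}.
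\]
For $n=0$ this says that $B_1$ is a basis of $\R{1}$ over $\R{0}=K$. Let $n\geq1$ and assume that $B_n$ is a basis of $\R{n}$ over $\R{n-1}$. Then the tensor product is free over $\R{n}$ on the elements $b\otimes1$, $b\in B_n$. Hence $\R{n+1}$ is free on the elements $bT_n$ and $X_{n+1}^a$ with $0\leq a<\ell+n(d-2)$, and these are the elements of $B_{n+1}$.

The second assertion follows by iteration. Formula \eqref{dim} follows from $|B_m|=m\bigl(\ell+(m-1)(d-2)/2\bigr)$.
\end{proof}

\begin{cor}\label{alltypes}
Let $A$ be any symmetrizable Cartan matrix with $I$ finite, and suppose that $|K|\geq2|I|$. Then $\R{n}$ is a direct factor of a cyclotomic quiver Hecke algebra of the same level to which Theorem \ref{main1} applies.
\end{cor}

\begin{proof}
Choose $d\geq2$ with $d\geq d_j$ for all $j$, and let $\{i'\mid i\in I\}$ be a second copy of $I$. Put $a_{i'j'}=a_{ij}$ and $a_{ij'}=a_{j'i}=\delta_{ij}(d_i-d)$. The resulting matrix is $d$-regular, and it is symmetrizable with $c_{i'}=c_i$. Put $Q_{i'j'}=Q_{ij}$, $Q_{ij'}=(u-v)^{-a_{ij'}}$ and $\Lambda_{i'}=0$. The summands $\R{\beta}$ with $\beta$ supported on $I$ are unchanged.
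\end{proof}

\begin{rem}
Regularity is necessary for freeness. By Theorem \ref{KKthm}, $\dim\R{2}e(\alpha_j)=(2\ell+d_j-2)\dim\R{\alpha_j}$. So if $I$ is finite, all $\Lambda_j$ are positive and $\R{2}$ is free over $\R{1}$, then $d_j$ does not depend on $j$.
\end{rem}

\section{Trace forms defined by residues}

In this section we construct a trace form on a class of algebras which contains $\R{\beta}$ and the algebras of Section 4. The formula is analogous to Opdam's integral formula for the trace of an affine Hecke algebra \cite{Op}.

Fix $\beta\in Q_n^+$. For $i,j$ in the support of $\beta$, fix a monic polynomial $f_i\in K[u]$ and a nonzero polynomial $P_{ij}\in K[u,v]$. We assume that $P_{ii}(u,u)=1$, and that the leading coefficient of $P_{ij}$ with respect to either variable is a constant.

Let $\KK:=\bigoplus_{\nu\in I^\beta}K(y_1,\dots,y_n)e(\nu)$, and let $\Pol\subseteq\KK$ consist of the elements with polynomial components. The group $\Sym_n$ acts on $\KK$ by $w(y_k)=y_{w(k)}$ and $w(e(\nu))=e(w\nu)$. For $1\leq k,l\leq n$ with $k\neq l$ we define
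\begin{gather*}
\mathsf f_k:=\sum_\nu f_{\nu_k}(y_k)e(\nu),\qquad
\sP_{kl}:=\sum_\nu P_{\nu_k\nu_l}(y_k,y_l)e(\nu),\qquad
e_{kl}:=\sum_{\nu:\,\nu_k=\nu_l}e(\nu),\\
\sA_{kl}:=\sP_{kl}\Bigl(1-e_{kl}+\frac{e_{kl}}{y_k-y_l}\Bigr),\qquad
\sB_{kl}:=\frac{e_{kl}}{y_l-y_k},\qquad
\Phi:=\prod_k\mathsf f_k\prod_{k\neq l}\sA_{kl}.
\end{gather*}
The symmetric group acts on these elements by permuting the indices. In particular $\Phi$ is an invariant unit of $\KK$.

\begin{dfn}\label{Adef}
Let $\AAA$ be the subalgebra of the skew group ring $\KK\rtimes\Sym_n$ generated by $\Pol$ and the elements
\[
\psi_k:=\sA_{k,k+1}s_k+\sB_{k,k+1},\qquad1\leq k<n.
\]
We write each $z\in\AAA$ as $z=\sum_wz_ww$ with $z_w\in\KK$.
\end{dfn}

Suppose that $P_{ii}=1$ and $P_{ij}(u,v)P_{ji}(v,u)=Q_{ij}(u,v)$ for $i\neq j$. Then $\AAA=\RR_\beta$, with generators of the same name identified. This is the faithful polynomial representation of \cite{KL1,KL2} and \cite[\S3.2]{Ro}. If moreover $f_i=u^{\Lambda_i}$, then $\AAA/\AAA\mathsf f_1\AAA=\R{\beta}$.

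For $w\in\Sym_n$ let $\Inv(w):=\{(k,l)\mid k<l,\ w^{-1}(k)>w^{-1}(l)\}$.

\begin{lem}\label{poles}
Let $z\in\AAA$.
\begin{enumerate}
\item The denominator of each component of each $z_w$ is a product of differences $y_l-y_m$.
\item For $1\leq k<n$ we have $z_{s_k}=\sA_{k,k+1}\,g$, where the denominator of each component of $g$ is a product of differences $y_l-y_m$ with $\{l,m\}\neq\{k,k+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L\subseteq\KK$ be obtained from $\Pol$ by inverting, in the component $\nu$, all $y_l-y_m$ with $l\neq m$ and $\nu_l=\nu_m$. This is an $\Sym_n$-stable subring. Put $\pi_w:=\prod_{(l,m)\in\Inv(w)}\sP_{lm}$. Since $\Inv(s_kw)\subseteq s_k\Inv(w)\cup\{(k,k+1)\}$, the element $\sP_{k,k+1}s_k(\pi_w)$ lies in $\Pol\cdot\pi_{s_kw}$. Therefore $\bigoplus_wL\pi_ww$ is stable under left multiplication by the generators of $\AAA$. It contains $1$, so it contains $\AAA$. This proves (1). It also shows that $g:=z_{s_k}/\sA_{k,k+1}$ lies in $L$, which proves (2) for the components with $\nu_k\neq\nu_{k+1}$.

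Now let $\nu_k=\nu_{k+1}$, and let $W$ be the stabilizer of $\nu$ in $\Sym_n$. As $P_{ii}(u,u)=1$, the natural action of $\AAA$ on $\KK$ preserves $\Pol$. So $e(\nu)ze(\nu)=\sum_{w\in W}e(\nu)z_ww$ acts as a $K[y]^W$-linear endomorphism of $K[y]:=K[y_1,\dots,y_n]$. Put
\[
\Delta:=\prod_{l<m,\ \nu_l=\nu_m}(y_l-y_m),\qquad\partial:=\Delta^{-1}\sum_{w\in W}\operatorname{sgn}(w)w .
\]
By \cite{De}, $K[y]$ is free over $K[y]^W$ and the pairing $(q,q')\mapsto\partial(qq')$ is perfect. Hence every $K[y]^W$-linear endomorphism of $K[y]$ is a sum of operators $q\,\partial\,q'$ with $q,q'\in K[y]$. By linear independence of field automorphisms, $\Delta z_{s_k}e(\nu)$ is a polynomial. So $z_{s_k}e(\nu)$ has at most a simple pole along $y_k=y_{k+1}$. The element $\sA_{k,k+1}e(\nu)$ has a simple pole there, and therefore $ge(\nu)$ has none.
\end{proof}

For a rational function $g$, let $\Res_ug$ be the coefficient of $u^{-1}$ in the expansion of $g$ in descending powers of the variable $u$. It is a rational function of the other variables.

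\begin{dfn}
For $g=\sum_\nu g_\nu e(\nu)\in\KK$ and $z\in\AAA$ we set
\[
\Res g:=\sum_\nu\Res_{y_1}\Res_{y_2}\cdots\Res_{y_n}g_\nu,\qquad\tr(z):=\Res(z_1/\Phi).
\]
\end{dfn}

Call the polynomials $f_i(y_l)$, $y_l-y_m$ and $P_{ij}(y_l,y_m)$, where $l\neq m$, \emph{admissible}. An admissible polynomial has constant leading coefficient with respect to each variable that occurs in it. This has the following consequence.
\begin{equation}\label{denom}
\parbox{0.85\textwidth}{If $g$ has a denominator which is a product of admissible polynomials, then $\Res_{y_l}g$ has as a denominator the product of those factors which do not involve $y_l$.}
\end{equation}

\begin{prop}\label{trace}
We have $\tr(zz')=\tr(z'z)$ for all $z,z'\in\AAA$, and $\tr$ vanishes on the ideal $\AAA\mathsf f_1\AAA$.
\end{prop}

\begin{proof}
It suffices to prove the first assertion when $z'$ is a generator. The case $z'\in\Pol$ is clear. Let $z'=\psi_k$, and write $z_{s_k}=\sA_{k,k+1}g$ as in Lemma \ref{poles}. Then
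\[
(z\psi_k-\psi_kz)_1=z_{s_k}\sA_{k+1,k}-\sA_{k,k+1}s_k(z_{s_k})=\sA_{k,k+1}\sA_{k+1,k}\bigl(g-s_k(g)\bigr).
\]
Thus $\tr(z\psi_k-\psi_kz)=\Res(q-s_k(q))$, where $q:=\sA_{k,k+1}\sA_{k+1,k}\,g/\Phi$. Each component $q_\nu$ has a denominator made of admissible polynomials, none of which involves both $y_k$ and $y_{k+1}$. By \eqref{denom}, the same holds for $\Res_{y_{k+2}}\cdots\Res_{y_n}q_\nu$. This function is therefore a finite sum of products $q'(y_k)q''(y_{k+1})$ of rational functions with coefficients in $K(y_1,\dots,y_{k-1})$. The value of $\Res_{y_k}\Res_{y_{k+1}}$ on such a product is unchanged when $y_k$ and $y_{k+1}$ are interchanged. Hence $\Res q=\Res s_k(q)$, as required.

For the second assertion it now suffices to show that $\tr(\mathsf f_1z)=0$. By Lemma \ref{poles}, each component of $\mathsf f_1z_1/\Phi$ has a denominator made of admissible polynomials, each of which involves one of $y_2,\dots,y_n$. By \eqref{denom}, applying $\Res_{y_2}\cdots\Res_{y_n}$ produces a polynomial in $y_1$, and this is killed by $\Res_{y_1}$.
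\end{proof}

\section{Multi-parameter Ariki--Koike algebras}

Fix $h_1,\dots,h_r\in K^\times$ and a monic polynomial $f\in K[u]$ of degree $\ell\geq1$. Define polynomials
\[
P(u,v):=\prod_{s=1}^r\Bigl(1+\frac{u-v}{h_s}\Bigr),\qquad D(u,v):=\frac{1-P(u,v)P(v,u)}{(u-v)^2}.
\]

\begin{dfn}\label{Hdef}
Let $\HH_n$ be the $K$-algebra generated by commuting elements $x_1,\dots,x_n$ and elements $\tau_1,\dots,\tau_{n-1}$, subject to
\begin{align*}
&\tau_kx_l=x_l\tau_k\quad(l\neq k,k+1),\qquad\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
&\tau_kx_{k+1}=x_k\tau_k+1,\qquad x_{k+1}\tau_k=\tau_kx_k+1,\qquad\tau_k^2=D(x_k,x_{k+1}),\\
&\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k=\frac{D(x_{k+1},x_{k+2})-D(x_k,x_{k+1})}{x_{k+2}-x_k}.
\end{align*}
Let $\HH_n^f$ be its quotient by the two-sided ideal generated by $f(x_1)$.
\end{dfn}

For $r=0$ and $f=u^\ell$ this is the cyclotomic nilHecke algebra of \cite{HL}. For $r=1$ and $h_1=1$ it is the degenerate Ariki--Koike algebra. In general, $\HH_n$ is an inhomogeneous deformation of the quiver Hecke algebra of one vertex with $r$ loops. Quiver Hecke algebras with loops and their cyclotomic quotients were studied in \cite{KKO,KKP}. From now on we assume that $r\geq1$.

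For nonzero $g\in K(x_1,\dots,x_n)$, let $\lt(g)$ be the quotient of the top homogeneous parts of its numerator and denominator, and let $\deg g$ be the total degree of $\lt(g)$. For nonzero $z=\sum_wz_ww$ in $K(x_1,\dots,x_n)\rtimes\Sym_n$, put $\deg z:=\max_w\deg z_w$. Let $\lt(z)$ be the sum of the $\lt(z_w)w$ over those $w$ which attain the maximum. Fix a reduced expression for each $w\in\Sym_n$, let $\tau_w$ be the corresponding product, and put
\[
\delta_w:=\prod_{(k,l)\in\Inv(w)}(x_k-x_l)^{r-1}.
\]

\begin{lem}\label{affine}
The algebra $\HH_n$ is isomorphic, via $\tau_k\mapsto\psi_k$, to the algebra $\AAA$ of Definition \ref{Adef} for a single vertex $i$ with $P_{ii}=P$ and with variables $x_k$ in place of $y_k$. The elements $x^a\tau_w$, for $a\in\N^n$ and $w\in\Sym_n$, form a basis of $\HH_n$, and $\lt(x^a\tau_w)\in K^\times x^a\delta_ww$.
\end{lem}

\begin{proof}
We check that the $\psi_k$ satisfy the relations. Those which involve at most two of them follow at once from $\sB_{21}=-\sB_{12}$ and $\sA_{12}\sA_{21}+\sB_{12}^2=D(x_1,x_2)$. For the last relation we use the identity $\sB_{12}\sB_{23}=\sB_{13}(\sB_{12}+\sB_{23})$. It shows that in both $\psi_2\psi_1\psi_2$ and $\psi_1\psi_2\psi_1$ the coefficients of $s_1s_2s_1$, $s_1s_2$, $s_2s_1$, $s_1$, $s_2$ are
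\[
\sA_{12}\sA_{13}\sA_{23},\quad\sA_{12}\sA_{13}\sB_{23},\quad\sB_{12}\sA_{13}\sA_{23},\quad\sA_{12}\sB_{13}\sB_{23},\quad\sB_{12}\sB_{13}\sA_{23}.
\]
The difference of the coefficients of $1$ is
\[
\sB_{23}^2\sB_{12}+\sA_{23}\sA_{32}\sB_{13}-\sB_{12}^2\sB_{23}-\sA_{12}\sA_{21}\sB_{13}=\sB_{13}\bigl(D(x_2,x_3)-D(x_1,x_2)\bigr).
\]
So we have a surjection $\HH_n\to\AAA$.

The relations and induction on the number of factors $\tau_k$ show that the $x^a\tau_w$ span $\HH_n$. Since $r\geq1$, we have $\lt(\psi_k)\in K^\times(x_k-x_{k+1})^{r-1}s_k$. Hence the image of $x^a\tau_w$ has the stated leading part. These leading parts are linearly independent, and the lemma follows.
\end{proof}

For $w\in\Sym_n$ and $1\leq k\leq n$, let $C_k(w):=\{j<k\mid w^{-1}(j)<w^{-1}(k)\}$. Put
\[
\ell_k(w):=\ell+(2r-2)|C_k(w)|,\qquad g_{w,k}:=x_k^\ell\prod_{j\in C_k(w)}(x_k-x_j)^{2r-2}.
\]
We call a monomial $x^a$ \emph{$w$-reduced} if $a_k<\ell_k(w)$ for all $k$. The polynomial $g_{w,k}$ is homogeneous, involves only $x_1,\dots,x_k$, and is monic of degree $\ell_k(w)$ in $x_k$. So the $w$-reduced monomials form a basis of
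\[
S_w:=K[x_1,\dots,x_n]/(g_{w,1},\dots,g_{w,n}).
\]
For a commutative ring $S$ and a monic $g\in S[u]$, the map $q\mapsto\Res_u(q/g)$ is a Frobenius form on $S[u]/(g)$ over $S$. Applying this $n$ times, we see that
\begin{equation}\label{pairing}
(q,q')\longmapsto\Res\frac{qq'}{g_{w,1}\cdots g_{w,n}}\quad\text{is a nondegenerate bilinear form on }S_w.
\end{equation}

\begin{lem}\label{span}
The algebra $\HH_n^f$ is spanned by the elements $x^a\tau_w$ with $x^a$ $w$-reduced.
\end{lem}

\begin{proof}
Given $w$ and $k$, put $w':=s_{k-1}\cdots s_1$ and $w'':=(w')^{-1}w$. Up to a nonzero scalar,
\[
\lt\bigl(\tau_{w'}f(x_1)\tau_{w''}\bigr)=x_k^\ell\,\delta_{w'}\,w'(\delta_{w''})\,w .
\]
The factors of $\delta_{w'}$ correspond to the pairs $(j,k)$ with $j<k$. The factors of $w'(\delta_{w''})$ correspond to the pairs that are ordered differently by $(w')^{-1}$ and $w^{-1}$. These are the pairs $(j,k)$ with $j\in C_k(w)$, together with the pairs in $\Inv(w)$ whose larger entry is not $k$. So the leading part above equals $\pm g_{w,k}\delta_ww$.

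Any monomial $x^a$ is a linear combination of $w$-reduced monomials and of multiples of the $g_{w,k}$, all of the same degree. It follows that, modulo the ideal generated by $f(x_1)$, the element $x^a\tau_w$ is a linear combination of the proposed elements plus an element of $\HH_n$ of smaller degree. By Lemma \ref{affine}, the latter is a combination of basis elements of smaller degree. All basis elements have nonnegative degree, so induction completes the proof.
\end{proof}

\begin{thm}\label{main2}
The elements
\begin{equation}\label{AKbasis}
x_1^{a_1}\cdots x_n^{a_n}\tau_w,\qquad w\in\Sym_n,\quad0\leq a_k<\ell+(2r-2)|C_k(w)|,
\end{equation}
form a $K$-basis of $\HH_n^f$. The linear form which takes the value $1$ on $\prod_kx_k^{\ell-1+(2r-2)(k-1)}$ and $0$ on all other elements of this basis is a symmetrizing form on $\HH_n^f$.
\end{thm}

\begin{proof}
We use the form $\tr$ of Section 3, with $f_i=f$. We have $\lt(\Phi)=\gamma\,g_{1,1}\cdots g_{1,n}$ for some $\gamma\in K^\times$. Put $t:=\gamma\tr$ and $N:=\sum_k(\ell_k(1)-1)$, so that $\deg\Phi=N+n$. By Proposition \ref{trace}, $t$ descends to a trace form on $\HH_n^f$.

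For $z\in\HH_n$, the denominator of $z_1/\Phi$ is a product of factors $f(x_l)$ and $x_l-x_k+c$, with $k<l$ and $c\in K$. Expand the inverse of each factor in descending powers of $x_l$. Then $\tr(z)$ is the coefficient of $(x_1\cdots x_n)^{-1}$ in the resulting series. All terms of this series have total degree at most $\deg(z_1/\Phi)$, and the terms of that degree form the expansion of $\lt(z_1/\Phi)$. Consequently
\begin{equation}\label{top}
t(z)=0\ \text{ if }\deg z_1<N,\qquad t(z)=\Res\frac{\lt(z_1)}{g_{1,1}\cdots g_{1,n}}\ \text{ if }\deg z_1=N.
\end{equation}

Let $z=x^a\tau_w$ be one of the elements \eqref{AKbasis}. Since $\sum_k|C_k(w)|=\binom n2-|\Inv(w)|$, we have $\deg z\leq N-(r-1)|\Inv(w)|\leq N$. If $w\neq1$, then $\deg z_1<\deg z$ by Lemma \ref{affine}, so $t(z)=0$. If $w=1$, then $\deg z=N$ only when $a_k=\ell_k(1)-1$ for all $k$, and in that case \eqref{top} gives $t(z)=1$. Thus $t$ takes the stated values.

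By Lemma \ref{span}, it remains to prove the following: for every nontrivial linear combination $z\in\HH_n$ of the elements \eqref{AKbasis} there is $z'\in\HH_n$ with $t(zz')\neq0$. This gives both linear independence in $\HH_n^f$ and nondegeneracy of $t$.

Write $\lt(z)=\sum_wq_w\delta_ww$, where $q_w$ is a homogeneous combination of $w$-reduced monomials, and choose $w$ with $q_w\neq0$. By \eqref{pairing} there is a monomial $q'$ with $\Res\bigl(q_wq'/\prod_kg_{w,k}\bigr)\neq0$. By homogeneity, $\deg(q_wq')=\sum_k(\ell_k(w)-1)$. Put $z':=\tau_{w^{-1}}q'$. Then $\deg z+\deg z'=N$, and the coefficient of $1$ in $\lt(z)\lt(z')$ is a nonzero scalar multiple of $q_wq'\delta_w^2$. Since $\prod_kg_{1,k}=\delta_w^2\prod_kg_{w,k}$, formula \eqref{top} gives $t(zz')\neq0$.
\end{proof}

As in \cite{HL}, to a quiver without loops having $m_{ij}$ arrows from $i$ to $j$ we attach the data
\begin{equation}\label{quiverQ}
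a_{ij}=-m_{ij}-m_{ji},\qquad Q_{ij}(u,v)=(v-u)^{m_{ij}}(u-v)^{m_{ji}}\qquad(i\neq j).
\end{equation}
Suppose that $f$ splits over $K$. Let $I$ be the additive subgroup of $K$ generated by $h_1,\dots,h_r$ and the roots of $f$, and define $\Lambda$ by $f=\prod_i(u-i)^{\Lambda_i}$. The \emph{Cayley quiver} has vertex set $I$ and an arrow $i\to i+h_s$ for each $i\in I$ and $1\leq s\leq r$. It has no loops and is $2r$-regular. We take $p_i:=i$ in Definition \ref{XT}.

For $r=1$ the next theorem is the degenerate case of the isomorphism of \cite{BK2}. Our homomorphism is constructed as in \cite{Ro}. The general principle that deforming a quiver Hecke algebra produces the algebra of a covering quiver appears in \cite{We}.

\begin{thm}\label{main3}
For the Cayley quiver there is an isomorphism $\HH_n^f\cong\R{n}$ which sends $x_k$ to $X_k$ for all $k$.
\end{thm}

\begin{proof}
Fix $\beta\in Q_n^+$ and realize $\RR_\beta$ in $\KK\rtimes\Sym_n$ using $P_{ij}=(v-u)^{m_{ij}}$. Let $\RR'_\beta$ be obtained from $\RR_\beta$ by inverting the symmetric polynomials in $y_1,\dots,y_n$ with nonzero constant term. These are central, and they are invertible in $\R{\beta}$. So the quotient map extends to $\RR'_\beta\to\R{\beta}$. Any polynomial with nonzero constant term divides a symmetric one. Hence $\RR'_\beta$ contains all elements of $\KK$ whose components are regular at the origin.

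There is a homomorphism $K(x_1,\dots,x_n)\rtimes\Sym_n\to\KK\rtimes\Sym_n$ which sends $x_k$ to $\sum_\nu(\nu_k+y_k)e(\nu)$ and fixes $\Sym_n$. Let $\tau'_k$ be the image of $\tau_k$. Given $\nu$, write $i=\nu_k$, $j=\nu_{k+1}$, $u=y_k$ and $v=y_{k+1}$. Then $e(\nu)\tau'_k=e(\nu)(U\psi_k+U')$, where
\begin{alignat*}{3}
U&=P(u,v),&\qquad U'&=\frac{P(u,v)-1}{u-v}&\qquad&\text{if }i=j,\\
U&=\frac{P(i+u,j+v)}{(i-j+u-v)(v-u)^{m_{ij}}},&U'&=\frac1{j-i+v-u}&&\text{if }i\neq j.
\end{alignat*}
The factors of $P(i+u,j+v)$ that vanish at the origin are the $m_{ij}$ factors $(u-v)/h_s$ with $j=i+h_s$. So in both cases $U$ and $U'$ are regular at the origin, and $U$ does not vanish there.

We thus obtain homomorphisms $\HH_n\to\RR'_\beta\to\R{\beta}$. They kill $f(x_1)$, because $f(\nu_1+y_1)$ is divisible by $y_1^{\Lambda_{\nu_1}}$. Together they give $\rho:\HH_n^f\to\R{n}$ with $\rho(x_k)=X_k$. The nonzero $e(\nu)$ are the projections onto the simultaneous generalized eigenspaces of $X_1,\dots,X_n$, so they lie in the image of $\rho$. Hence so do the $y_k$, and then so do the $\psi_k$, since each $U$ is invertible. Thus $\rho$ is surjective.

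The map $w\mapsto(|C_1(w)|,\dots,|C_n(w)|)$ is a bijection from $\Sym_n$ onto $\prod_k\{0,\dots,k-1\}$. By Theorem \ref{main2},
\[
\dim_K\HH_n^f=\prod_{k=1}^n\sum_{m=0}^{k-1}\bigl(\ell+(2r-2)m\bigr).
\]
This equals \eqref{dim} with $d=2r$. Therefore $\rho$ is an isomorphism.
\end{proof}

\begin{cor}\label{allquivers}
Let $K$ be infinite and of characteristic different from $2$. Let $\Gamma$ be a finite quiver without loops which has $r\geq1$ arrows, with the data \eqref{quiverQ}. For every $\Lambda$ there exist $h_1,\dots,h_r$ and $f$ such that, for all $n$, the algebra $\R{n}$ of $\Gamma$ is a direct factor of $\HH_n^f$.
\end{cor}

\begin{proof}
Choose scalars $p_i$, indexed by the vertices of $\Gamma$, such that the differences $p_j-p_i$ for ordered pairs $i\neq j$ are nonzero and pairwise distinct. If the $s$th arrow goes from $i$ to $j$, put $h_s:=p_j-p_i$. Put $f:=\prod_i(u-p_i)^{\Lambda_i}$.

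We may discard the components of $\Gamma$ on which $\Lambda$ vanishes, since they do not affect $\R{n}$. Then all the $p_i$ lie in $I$, and $i\mapsto p_i$ identifies $\Gamma$ with a full subquiver of the Cayley quiver. Now apply Theorem \ref{main3}.
\end{proof}

\section{The values of the Shan--Varagnolo--Vasserot form}

We return to an arbitrary symmetrizable matrix $A$ and an arbitrary field $K$. Fix a total order on $I$. Take $P_{ij}=Q_{ij}$ for $i<j$, $P_{ij}=1$ for $i\geq j$, and $f_i=u^{\Lambda_i}$.

\begin{dfn}
For $\nu\in I^\beta$ and $z\in\RR_\beta$ we define
\[
\Omega_\nu:=\prod_ky_k^{\Lambda_{\nu_k}}\prod_{\substack{k<l\\ \nu_k\neq\nu_l}}Q_{\nu_k\nu_l}(y_k,y_l)\prod_{\substack{k<l\\ \nu_k=\nu_l}}(y_k-y_l)^{-2},\qquad
\Tr(z):=\sum_\nu\Res\bigl(z_1e(\nu)/\Omega_\nu\bigr).
\]
\end{dfn}

We have $\Phi=\pm\sum_\nu\Omega_\nu e(\nu)$, with a sign that depends only on $\beta$. By Proposition \ref{trace}, $\Tr$ is therefore a trace form on $\R{\beta}$.

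Its values on monomials are found by multiplying out the formula for $\psi_k$ in Definition \ref{Adef}. Fix a word $k_1,\dots,k_m$. For $S\subseteq\{1,\dots,m\}$ and $1\leq j\leq m+1$, let $w_{S,j}$ be the product, in increasing order of $j'$, of the $s_{k_{j'}}$ with $j'\in S$ and $j'<j$. Then for $a\in\N^n$,
\begin{equation}\label{values}
\Tr\bigl(e(\nu)y^a\psi_{k_1}\cdots\psi_{k_m}\bigr)=\sum_{S:\,w_{S,m+1}=1}\Res\Bigl(\frac{y^ae(\nu)}{\Omega_\nu}\prod_{j\in S}w_{S,j}(\sA_{k_j,k_j+1})\prod_{j\notin S}w_{S,j}(\sB_{k_j,k_j+1})\Bigr).
\end{equation}

We recall the construction of \cite[Theorem 3.8, \S A.3]{SVV}, in the notation of Section 2. Define a bimodule map $\hat\eps_{n+1}:N_{ii}\to\R{\beta}$ as follows.
\begin{enumerate}
\item If $\lambda_i>0$, write $z=\sigma(m)+\sum_{a<\lambda_i}\eta_{i,a}(z^{(a)})$ and put $\hat\eps_{n+1}(z):=z^{(\lambda_i-1)}$.
\item If $\lambda_i\leq0$, write $z=\sigma(m)$ with $m\in M_i^0$ and put $\hat\eps_{n+1}(z):=\eps_{i,-\lambda_i}(m)$.
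\end{enumerate}
The symmetrizing form $\Tr^{\rm SVV}$ vanishes on $e(\nu)\R{\beta}e(\nu')$ for $\nu\neq\nu'$. On $e(\nu)\R{\beta}e(\nu)$ it equals $r_\nu\,\hat\eps_1\circ\cdots\circ\hat\eps_n$, where $r_\nu\in K^\times$ is the normalizing constant given in \cite[\S A.3]{SVV}.

\begin{lem}\label{step}
For $z\in N_{ii}$ we have $\Tr(\hat\eps_{n+1}(z))=\gamma\Tr(z)$, where $\gamma:=\prod_{j\neq i}t_{ij}^{\beta_j}$.
\end{lem}

\begin{proof}
Write $u=y_{n+1}$. For $\nu\in I^\beta$ we have
\[
\frac{\Omega_\nu}{\Omega_{(\nu,i)}}=u^{-\Lambda_i}\prod_{k:\,\nu_k=i}(u-y_k)^2\prod_{k:\,\nu_k\neq i}Q_{i\nu_k}(u,y_k)^{-1}.
\]
The expansion of this function in descending powers of $u$ has polynomial coefficients and leading term $\gamma^{-1}u^{-\lambda_i}$. For each integer $a$ put $\zeta_a:=\sum_\nu\Res_u\bigl(u^a\Omega_\nu/\Omega_{(\nu,i)}\bigr)e(\nu)\in\Pol$. Then
\begin{equation}\label{zeta}
\zeta_a=0\quad(a<\lambda_i-1),\qquad\zeta_{\lambda_i-1}=\gamma^{-1}.
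\end{equation}

For $b\in\RR_\beta$, the coefficient of $1$ in $bu^ae(\beta,i)$ is $b_1u^ae(\beta,i)$. Next let $b\in\RR_\beta e(n-1,i)$ and $b'\in e(n-1,i)\RR_\beta$. The element $b\,\sA_{n,n+1}s_nb'$ involves no permutation that fixes $n+1$. So the coefficient of $1$ in $b\psi_nb'$ is that of $b(u-y_n)^{-1}b'e(\beta,i)$, and its expansion is $\sum_{k\geq0}u^{-k-1}(by_n^kb')_1e(\beta,i)$. Taking the residue in $u$ first, and passing to the cyclotomic quotients, we obtain
\[
\Tr\bigl(\eta_{i,a}(b)\bigr)=\Tr(b\zeta_a),\qquad
\Tr\bigl(\sigma(m)\bigr)=\sum_{k\geq0}\Tr\bigl(\eps_{i,k}(m)\zeta_{-k-1}\bigr)
\]
for all $b\in\R{\beta}$ and $m\in M_{ii}$.

If $\lambda_i>0$, then \eqref{zeta} shows that $\Tr$ kills $\sigma(M_{ii})$ and $\eta_{i,a}(\R{\beta})$ for $a<\lambda_i-1$. Hence $\Tr(z)=\gamma^{-1}\Tr(z^{(\lambda_i-1)})$. If $\lambda_i\leq0$ and $z=\sigma(m)$ with $m\in M_i^0$, then $\eps_{i,k}(m)=0$ for $k<-\lambda_i$ and $\zeta_{-k-1}=0$ for $k>-\lambda_i$. Hence $\Tr(z)=\gamma^{-1}\Tr(\eps_{i,-\lambda_i}(m))$.
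\end{proof}

\begin{thm}\label{main4}
The form $\Tr$ is a homogeneous symmetrizing form on $\R{\beta}$. For $\nu\in I^\beta$ and $z\in e(\nu)\R{\beta}$ we have
\[
\Tr^{\rm SVV}(z)=r_\nu\prod_{k<l,\ \nu_k\neq\nu_l}t_{\nu_l\nu_k}\cdot\Tr(z).
\]
In particular, \eqref{values} gives the value of $\Tr^{\rm SVV}$ on each of the monomials $e(\nu)y^a\psi_{k_1}\cdots\psi_{k_m}$, and these span $\R{\beta}$.
\end{thm}

\begin{proof}
Both forms vanish on $e(\nu)\R{\beta}e(\nu')$ for $\nu\neq\nu'$. On $e(\nu)\R{\beta}e(\nu)$ the formula follows from $n$ applications of Lemma \ref{step}. Thus $\Tr^{\rm SVV}(z)=\Tr(\xi z)$ for all $z$, where $\xi$ is a linear combination of the $e(\nu)$ with nonzero coefficients. Since $\xi$ is a unit of degree zero, the trace form $\Tr$ inherits homogeneity and nondegeneracy from $\Tr^{\rm SVV}$.
\end{proof}

\begin{rem}
For a single vertex, the coefficient of $1$ in $\psi_{w_0}$ is $\prod_{k<l}(y_l-y_k)^{-1}$. So $\Tr(\psi_{w_0}y^a)$ is the coefficient of $(y_1\cdots y_n)^{\ell-1}$ in $y^a\prod_{k<l}(y_l-y_k)$. It equals $\operatorname{sgn}(w)$ if there is $w\in\Sym_n$ with $a_k=\ell-w(k)$ for all $k$, and it is zero otherwise. The case $w=1$ is the value computed in \cite[Section 5]{HL}.
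\end{rem}

\end{document}
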